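# Ground States of the Community Detection Hamiltonian on Random Graphs above the Natural Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichardt and Bornholdt formulated community detection as the ground state problem of a Potts spin glass with a resolution parameter $\gamma$, and estimated the ground state energy of random graphs at $\gamma=1$. We determine this energy rigorously for bounded $\gamma>1$, from the edge of the critical window $\gamma-1\sim k^{-1/2}$ upwards, where $k$ is the mean degree. The result covers sparse and dense Erdős–Rényi graphs and both standard null models. For fixed $\gamma>1$ the modularity decays as $\ln k/k$, and we obtain the first three terms of its expansion with explicit constants. We also find the exponential rate of its upper tail, which fixes the significance of an excess in modularity. We then determine the size and link density of the communities in all nearly optimal configurations. Communities found at different resolutions are almost disjoint, so random graphs show no hierarchy in this range.

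## I. Introduction

Clustering methods return clusters whether or not the data contain any. Their output can be interpreted only if one knows what they return on noise. For networks, a widely used family of methods minimizes the Hamiltonian of Reichardt and Bornholdt [1]. Its parameter $\gamma$ sets the scale of the communities. It contains the modularity of Newman and Girvan [2] at $\gamma=1$, and with a constant null model it is also called the constant Potts model [3]. In practice one scans over $\gamma$, so a baseline is needed along the whole scan.

Work on this baseline has concentrated on $\gamma=1$. Guimerà *et al.* [4] observed that random graphs can have large modularity. From replica results for the Potts glass [5], Ref. [1] predicted the value $0.97\sqrt{(1-p)/k}$, attained with about five communities, for link probability $p$ and mean degree $k$. McDiarmid and Skerman [6] proved that the order $k^{-1/2}$ is correct. For large $k$ and small $p$, Rybarczyk and Sulkowska [7] bounded the prefactor above by $2.43$. They also obtained the lower bound $0.763$ in the sparse limit, using the bisection theorem of Dembo, Montanari and Sen [8]. Ref. [9] is a recent survey.

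For $\gamma>1$, Traag *et al.* [10] studied numerically how the optimal partition of a random graph breaks up. The rigorous results above give only the upper bound $O(k^{-1/2})$, and to our knowledge even the correct order has not been established. The densest *single* subgraph of a given size in a dense random graph is well understood [11–13]. Here, however, the whole graph must be partitioned, into groups whose number and sizes are free.

We solve this problem. For a sparse graph and fixed $\gamma>1$, the maximum modularity is

$$
Q_\gamma=\frac{2}{\theta_0k}\Big[\ln k-\ln\ln k+\ln\frac{\theta_0(e^{\theta_0}-\gamma)}{2}+o(1)\Big],\qquad e^{\theta_0}=1+\gamma\theta_0,\quad\theta_0>0, \tag{1}
$$

as $k\to\infty$. The general result also covers dense graphs and $\gamma\to1$. It does not cover the window $|\gamma-1|=O(k^{-1/2})$, and so does not decide the constant $0.97$.

First we identify a natural temperature of the Hamiltonian and state the main theorem. Next we show that the two null models are equivalent at the precision needed, and prove matching bounds on the energy. We then derive the properties of the ground state and discuss overlap and hierarchy. Finally we translate the results into values of the modularity.

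Four ideas come from earlier work. The natural temperature is the one at which modularity becomes a planted partition likelihood, as in Newman [14]. The restriction to "flat" subgraphs is due to Balister *et al.* [11]. Second moments over partitions were analyzed by Achlioptas and Naor [15]. The use of concentration to strengthen a weak second moment bound goes back to Frieze [16].

## II. The Hamiltonian and its Natural Temperature

Consider a graph on $N$ nodes in which each link is present independently with probability $p$. It has adjacency matrix $A_{ij}$, degrees $k_i$ and $M$ links, and we put $k=pN$. Counting each pair once, the Hamiltonian of Ref. [1] is

$$
\mathcal H_\gamma(\sigma)=-\sum_{i<j}(A_{ij}-\gamma p_{ij})\,\delta(\sigma_i,\sigma_j),\qquad E_\gamma=-\min_\sigma\mathcal H_\gamma(\sigma).
$$

The number of spin states is unrestricted. The *constant* null model has $p_{ij}=p$, and the *degree* null model has $p_{ij}=k_ik_j/2M$.

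For a set $X$ of node pairs, let $m(X)$ be its number of links and $c(X)=m(X)-\gamma p|X|$ its cohesion. For a node set $S$, the symbols $m(S)$ and $c(S)$ refer to the pairs inside $S$. In the constant model, $-\mathcal H_\gamma=\sum_Sc(S)$, summed over the groups of $\sigma$.

We let $p$ and $\gamma$ depend on $N$ in any way such that, for some fixed $\kappa>0$,

$$
1<\gamma\le1/\kappa,\qquad \gamma p\le1-\kappa,\qquad(\gamma-1)^2k\to\infty. \tag{2}
$$

The divergence may be arbitrarily slow. Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\kappa$. Auxiliary parameters such as $\varepsilon,\delta,t$ are fixed before $N\to\infty$, and inequalities are meant for large $N$. We write "whp" for "with probability tending to one", and $(n)_j=n!/(n-j)!$.

The cumulant function of a coupling is

$$
\Lambda(t)=\ln\mathbb E\,e^{t(A_{ij}-\gamma p)}=\ln(1-p+pe^t)-\gamma pt .
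$$

It is convex, with $\Lambda(0)=0$, $\Lambda'(0)<0$ and $\Lambda(\infty)=\infty$. It therefore has a unique positive root $\theta$. Define

$$
y=\frac{pe^\theta}{1-p+pe^\theta},\qquad D=\theta(y-\gamma p),\qquad q\ln q=\frac{ND}{2},
$$

$$
L=\ln q,\qquad s=\frac Nq=\frac{2L}{D},\qquad L_*=L-\frac D2 .
$$

We will see that $q$, $s$ and $y$ are the number, size and inner link density of the communities.

**Theorem 1.** *Assume (2). For both null models,*

$$
\theta E_\gamma/N-L_*\to0\quad\text{in probability}, \tag{3}
$$

*and for every fixed $t>0$,*

$$
\mathbb P\big(\theta E_\gamma/N\ge L_*+t\big)=e^{-(t+o(1))N}. \tag{4}
$$

We collect the elementary facts used below. The factor $e^{\theta c(X)}$ is the likelihood ratio on $X$ of link probability $y$ to link probability $p$. Hence

$$
\mathbb P(\theta c(X)\ge x)\le e^{-x}. \tag{5}
$$

If $D(z\|p)$ denotes the Bernoulli relative entropy, the same fact gives

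$$
D(z\|p)=D(z\|y)+\theta(z-\gamma p),\qquad\text{so that }D=D(y\|p). \tag{6}
$$

Put $y(t)=pe^t/(1-p+pe^t)$. The equation $\Lambda(\theta)=0$ says that $\gamma p$ is the average of $y(t)$ over $[0,\theta]$. We have $y(t)/\gamma p\ge(1-\kappa+e^{-t}/\kappa)^{-1}$, which exceeds $1+\kappa/2$ for $t\ge\ln(2/\kappa^2)$. Thus $\theta\lesssim1$, and $y'(t)\asymp p$ on $[0,\theta]$. Since also $D=\int_0^\theta t\,y'(t)\,dt$, we obtain

$$
\theta\asymp\gamma-1,\quad y-p\asymp p\theta,\quad D\asymp p\theta^2,\quad k\theta^2\asymp qL,\quad s\gtrsim L\to\infty . \tag{7}
$$

At fixed $p$, differentiation gives

$$
\frac{d\theta}{d\gamma}=\frac{p\theta^2}{D}\asymp1,\qquad \frac{dy}{d\theta}\asymp p,\qquad\frac{dD}{d\theta}\asymp\frac D\theta. \tag{8}
$$

Finally, $\theta\Lambda'(\theta)=D$ and $\Lambda''(t)\le pe^t$ for $t\ge0$. Therefore

$$
\Lambda((1+h)\theta)\le D\big(h+Ch^2e^{\theta|h|}\big),\qquad h\ge-1. \tag{9}
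$$

## III. Equivalence of the Two Null Models

We show that changing the null model amounts to a negligible shift in $\gamma$.

**Lemma 1.** *There is $\eta\asymp\theta q^{-1/4}$ such that, with probability at least $1-e^{-LN}$, all configurations $\sigma$ satisfy*

$$
\mathcal H^{\rm const}_{\gamma-\eta}(\sigma)-o(N/\theta)\le\mathcal H^{\rm deg}_\gamma(\sigma)\le\mathcal H^{\rm const}_{\gamma+\eta}(\sigma)+o(N/\theta),
$$

*with errors uniform in $\sigma$.*

*Proof.* Put $d=(N-1)p$ and $Y=N\sqrt{Ld}$. By (7), $\theta Y\asymp NL\sqrt q$ and $Y/Nd\lesssim q^{-1/2}$.

For a node set $W$, let $K_W$ be its degree sum and $g(W)=K_W-d|W|$. This is a sum of independent centered terms bounded by $2$, with variance at most $2d|W|$. Apply Bernstein's inequality with failure probability $2e^{-(L+1)N}$ to each of the $2^N$ sets. With probability at least $1-e^{-LN}$,

$$
|g(W)|\lesssim\sqrt{LNd|W|}+LN\lesssim Y\big(\sqrt{|W|/N}+q^{-1/2}\big)\quad\text{for all }W.
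$$

On this event $\sum_i|k_i-d|\lesssim Y$. Using $k_i\le N$, we get

$$
2M=Nd+O(Y),\qquad\frac{\sum_ik_i^2}{4M}=\frac d2+O(Nq^{-1/2}). \tag{10}
$$

Given $\sigma$, put $\rho_S=|S|/N$ and $R=\sum_S\rho_S^2$. The terms multiplying $\gamma$ in the two Hamiltonians are

$$
\Pi_0=\frac p2(N^2R-N),\qquad\Pi_1=\frac{1}{4M}\Big(d^2N^2R+2dN\sum_S\rho_Sg(S)+\sum_Sg(S)^2-\sum_ik_i^2\Big).
$$

Let $W_x$ be the union of the groups with $\rho_S>x$. Then $|W_x|/N\le R/x$, and $W_x$ is empty for $x\ge\sqrt R$. Hence

$$
\Big|\sum_S\rho_Sg(S)\Big|=\Big|\int_0^{\sqrt R}g(W_x)\,dx\Big|\lesssim Y\big(R^{3/4}+q^{-1/2}R^{1/2}\big).
$$

Also $\sum_Sg(S)^2\le\max_S|g(S)|\sum_i|k_i-d|\lesssim Y^2(R^{1/4}+q^{-1/2})$. Together with (10), these bounds give

$$
\frac\theta N|\Pi_1-\Pi_0|\lesssim L\sqrt q\,\big(R+R^{3/4}\big)+L\big(R^{1/4}+q^{-1/2}\big)\lesssim Lq^{-1/4}(1+qR).
$$

By (7), $(NL/\theta)\,qR\asymp\theta(2\Pi_0+pN)$. So $|\Pi_1-\Pi_0|\lesssim\theta q^{-1/4}\Pi_0+Lq^{-1/4}N/\theta$, which proves the lemma. ∎

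The resolutions $\gamma\pm\eta$ satisfy (2) with $\kappa/2$. By (8), the shift changes $\theta$, $D$, $s$ and $y-p$ by factors $1+O(q^{-1/4})$, and changes $L$ by $O(q^{-1/4})$. It thus changes $(L_*+t)/\theta$ by $o(1/\theta)$. The exceptional probability $e^{-LN}$ is negligible even in (4). It therefore suffices to prove Theorem 1 for the constant model.

## IV. The Ground State Energy

### A. Upper bound

A plain union bound over partitions fails, because partitions into small groups are too numerous. We first show that small groups are rarely profitable.

**Lemma 2.** *For each $\varepsilon\in(0,1/2)$ there is $\alpha>0$ such that every set $S$ of size $1\le u\le(1-\varepsilon)s$ satisfies*

$$
w(u):=\mathbb E\big[e^{\theta c(S)};\ \theta c(S)\ge(1-\alpha)Lu\big]\le(u/N)^ue^{(1-\alpha)Lu}.
$$

*Proof.* Put $a=u/s$. For $h\ge0$, bound the indicator by $e^{h(\theta c(S)-(1-\alpha)Lu)}$. By (9) and $\binom u2D\le uaL$,

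$$
u^{-1}\ln w(u)\le Lh\big[a+Cahe^{\theta h}-1+\alpha\big].
$$

Take $h=h_0+2\ln(1/a)/(\varepsilon L)$ and $\alpha=\varepsilon h_0/2$. Since $\theta\lesssim1$ and $L\to\infty$, we have $ahe^{\theta h}\le e^{\theta h_0}(h_0+2/\varepsilon L)$ uniformly in $a$. For a small fixed $h_0$, the bracket is therefore at most $-\varepsilon/2$. Hence $u^{-1}\ln w(u)\le\ln a-\alpha L$. This is the claim, because $u/N=ae^{-L}$. ∎

Call $S$ *rich* if $\theta c(S)\ge(1-\alpha)L|S|$. Fix a constant $K\ge1$ that bounds $D$, and put

$$
\beta=(1-K/L)\theta,\qquad\varepsilon'=2(K+3)\varepsilon,\qquad\lambda=(1-K/L)L_*+\varepsilon',\qquad x=Ne^{-1-\lambda}.
$$

Let $v(u)=\mathbb E[e^{\beta c(S)};\,S\text{ rich}]$ for $|S|=u$. We claim that

$$
\sum_{u=1}^N\frac{v(u)x^u}{u!}\le\sum_{u=1}^Nv(u)(N/u)^ue^{-\lambda u}=o(N). \tag{11}
$$

For $u\le(1-\varepsilon)s$ we have $v(u)\le w(u)$, so the summand is at most $e^{-u}$ by Lemma 2.

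For $a=u/s>1-\varepsilon$, Eq. (9) gives $v(u)\le e^{\binom u2\Lambda(\beta)}\le e^{-uKa(1-o(1))}$. Use $\lambda=L-D/2-K+\varepsilon'+o(1)$ and $L=uD/2a$. The logarithm of the summand is then at most

$$
L+u\Big[-\ln a-(a-1)\Big(K-\frac D{2a}\Big)+o(a)-\varepsilon'\Big]\le L-\frac{\varepsilon'u}{2}.
$$

For $a\ge1$ the last step uses $K-D/2a\ge1/2$. For $a<1$ it uses that the first two terms in the bracket total at most $(K+2)\varepsilon$. These summands add up to $o(q)$, which proves (11).

In any partition, the rich groups form a family of disjoint sets that leaves some number $j$ of nodes uncovered. The remaining groups contribute at most $(1-\alpha)Lj$ to $-\beta\mathcal H_\gamma$. Cohesions of disjoint sets are independent. By the exponential formula, the sum of $\prod_Sv(|S|)$ over all families covering $N-j$ nodes is $N!/j!$ times the coefficient of $\zeta^{N-j}$ in $\exp(\sum_uv(u)\zeta^u/u!)$. By (11), this coefficient is at most $x^{j-N}e^{o(N)}$. Therefore

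$$
\mathbb E\,e^{\beta E_\gamma}\le e^{o(N)}N!\,x^{-N}\sum_{j\ge0}\frac{(xe^{(1-\alpha)L})^j}{j!}=e^{\lambda N+o(N)},
$$

since $xe^{(1-\alpha)L}=o(N)$. Markov's inequality gives

$$
\mathbb P(\theta E_\gamma/N\ge L_*+t)\le e^{-(t-\varepsilon'-o(1))N}.
$$

As $\varepsilon$ is arbitrary, this proves the upper bounds in (3) and (4).

### B. Lower bound

Fix $\delta\in(0,1)$ and $\tau\ge-\delta$. Implied constants in this subsection may also depend on these two numbers. We look for a partition into equal blocks with $-\theta\mathcal H_\gamma/N=L_*+\tau+o(1)$.

*The target blocks.* Put $s_0=\lfloor s\rfloor$, $r=\lfloor N/s_0\rfloor$ and $B=\binom{s_0}2$. Then $\ln r=L+o(1)$ and $r\lesssim N/L$. Choose an integer $\mu$ such that $z=\mu/B$ and $D_z=D(z\|p)$ satisfy

$$
s_0D_z/2=L+\tau+o(1),\qquad z-y=O(p\theta/L).
$$

This is possible for three reasons. First, $s_0D/2=L+O(1)$. Second, the derivative $\theta_z=\ln\frac{z(1-p)}{p(1-z)}$ of $D_z$ equals $(1+o(1))\theta$ in this range. Third, rounding $\mu$ changes $s_0D_z$ by only $O(\theta/s)$.

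Since $D(z\|y)=O(D/L^2)$, Eq. (6) shows that a block with $\mu$ links has

$$
\theta c(S)/s_0=L_*+\tau+o(1). \tag{12}
$$

We divide a fixed set of $rs_0$ nodes into $r$ labeled blocks of size $s_0$ and leave the other nodes as singletons. They number at most $N/q$, so leaving them out changes $\theta\mathcal H_\gamma/N$ by $o(1)$.

The log-likelihood ratio of $z$ to $p$ on a set $X$ of pairs is

$$
\ell(X)=|X|D_z+\Delta(X),\qquad\Delta(X)=\theta_z\big(m(X)-z|X|\big).
$$

Call a node set of size $u$ *large* if $u\ge\max(2,s_0/L^3)$, and *small* otherwise. A block $S$ is *good* if $m(S)=\mu$ and every large $U\subseteq S$ satisfies $\Delta(U)\le F(|U|)$, where

$$
F(u)=\begin{cases}uL/20,&u\le s_0/2,\\[2pt] \big((s_0-u)L+\delta s_0\big)/20,&u>s_0/2.\end{cases}
$$

**Lemma 3.** *Conditioned on $m(S)=\mu$, a block is good with probability $1-o(1)$.*

*Proof.* Under this conditioning $m(X)$ is hypergeometric. By Hoeffding's comparison [17, Theorem 4], its exponential moments are at most those of ${\rm Bin}(|X|,z)$. Hence $\mathbb E\,e^{\pm h\Delta(X)}\le e^{Ch^2D|X|}$ for $0\le h\le1$. Fix $h$ small.

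For $u\le s_0/2$ we have $D\binom u2\le uL$. A given $U$ thus fails with probability $e^{-buL}$ at most, for a constant $b>0$. There are at most $(eL^3)^u$ large sets of size $u$, so the total failure probability is $o(1)$.

For $u=s_0-j>s_0/2$ we have $\Delta(U)=-\Delta(X)$, where $X$ consists of the pairs of $S$ not inside $U$. Here $D|X|\le2jL$, so $U$ fails with probability at most $e^{-bjL-h\delta s_0/20}$. The sum over all such $U$ is at most $(1+e^{-bL})^{s_0}e^{-h\delta s_0/20}=o(1)$. ∎

Let $Z$ count the divisions all of whose blocks are good.

**Lemma 4.** $\ \mathbb EZ^2/(\mathbb EZ)^2\le\exp\big((\tau+\delta)N+o(N/L)\big)$.

*Proof.* Let $\pi$ be the probability that a block is good. By Lemma 3, $\pi=(1-o(1))\,\mathbb P({\rm Bin}(B,p)=\mu)$. Fix a division $\sigma$. The ratio in question is the average of $\pi^{-r}\,\mathbb P(\sigma'\text{ good}\mid\sigma\text{ good})$ over a uniformly random division $\sigma'$. Call the intersections $S\cap T$ of blocks of $\sigma$ and $\sigma'$ *cells*.

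*Step 1: links outside the cells.* Condition on all links inside the blocks of $\sigma$. For a block $T$ of $\sigma'$, let $X$ be the set of its pairs that lie within cells. Its other pairs are still independent with probability $p$, and different $T$ involve different pairs. A change of measure gives

$$
\frac{\mathbb P\big({\rm Bin}(B-|X|,p)=\mu-m(X)\big)}{\mathbb P({\rm Bin}(B,p)=\mu)}=e^{\ell(X)}\,\frac{\mathbb P\big({\rm Bin}(B-|X|,z)=\mu-m(X)\big)}{\mathbb P({\rm Bin}(B,z)=\mu)} .
$$

We have $\mu=Bz$ and $Bz(1-z)\to\infty$. By the local limit theorem, the last fraction is at most $(1+o(1))(1-|X|/B)^{-1/2}$ if $|X|\le B/2$, and at most $B$ otherwise. In both cases it is at most $(1+o(1))e^{\nu|X|}$, where $\nu=2(\ln B)/B=o(1/s)$. Since $(1+o(1))^r=e^{o(N/L)}$,

$$
\pi^{-r}\,\mathbb P(\sigma'\text{ good}\mid\sigma\text{ good})\le e^{o(N/L)}\,\mathbb E\Big[\prod_{\text{cells }U}e^{\ell(U)+\nu\binom{|U|}2}\ \Big|\ \sigma\text{ good}\Big].
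$$

*Step 2: links inside the cells.* For a large cell of size $u=as_0$, goodness gives the deterministic bound

$$
\ell(U)+\nu\tbinom u2\le\phi(u)+(\tau+\delta)u,\qquad\phi(u)=F(u)+(u-1)\,a\,(L-\delta/2).
$$

The small cells contain at most $Ns/L^3$ pairs in total. The blocks of $\sigma$ are conditionally independent. By Lemma 3, relaxing the condition "good" to $m(S)=\mu$ costs a factor $1+o(1)$ per block. Hoeffding's comparison then bounds the contribution of each pair by $e^\nu(1+\chi)$, where $\chi=(z-p)^2/p(1-p)\lesssim D$. As $sD=2L$, the small cells contribute a factor $e^{o(N/L)}$. It remains to show that

$$
\mathbb E_{\sigma'}\prod_{\text{large cells }U}e^{\phi(|U|)}\le e^{o(N/L)}. \tag{13}
$$

*Step 3: the sum over overlaps.* Specify, for some of the $r^2$ pairs of block labels $(S,T)$, disjoint large sets $U_{ST}\subseteq S$. Put $n_T=\sum_S|U_{ST}|$ and $n=\sum_Tn_T$. The probability that $\sigma'$ places each $U_{ST}$ in its block $T$ is

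$$
\frac{\prod_T(s_0)_{n_T}}{(rs_0)_n}\le\prod_{S,T}(s_0)_{|U_{ST}|}\Big(\frac e{rs_0}\Big)^{|U_{ST}|},
$$

because $(rs_0)_n\ge(rs_0/e)^n$. Summing over all specifications bounds the left side of (13) by $(1+G/r)^{r^2}\le e^{rG}$, where

$$
G=\sum_{u\text{ large}}\binom{s_0}u(s_0)_u\Big(\frac e{s_0}\Big)^u\exp\Big\{F(u)-(u-1)\big[(1-a)L+a\delta/2+o(1)\big]\Big\}.
$$

For $u\le s_0/2$, the summand is at most $(e^2L^3)^ue^{uL/20-uL/5}\le e^{-uL/10}$. These terms sum to $o(1)$.

For $u=s_0-j>s_0/2$, Stirling's bounds give $(s_0)_u(e/s_0)^u\le e\sqrt{s_0}\binom{s_0}j$. Moreover $u-1\ge s_0/3$, and the square bracket is at least $jL/s_0+\delta/5$. These terms therefore sum to at most

$$
e\sqrt{s_0}\,e^{-\delta s_0/60}\sum_j\binom{s_0}j^2e^{-jL/4}\le e\sqrt{s_0}\,e^{-\delta s_0/60}\big(1+e^{-L/8}\big)^{2s_0}=o(1).
$$

Thus $G=o(1)$ and $rG=o(N/L)$, which proves (13). ∎

By Cauchy–Schwarz, $\mathbb P(Z>0)\ge e^{-(\tau+\delta)N-o(N/L)}$. Take $\tau=t+\delta$. Then (12) gives

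$$
\mathbb P(\theta E_\gamma/N\ge L_*+t)\ge e^{-(t+2\delta+o(1))N}.
$$

As $\delta$ is arbitrary, this completes the proof of (4).

For (3), take $\tau=-\delta$. Let $f$ be the largest number of links inside blocks, over all divisions. Then $\mathbb P(f\ge r\mu)\ge e^{-o(N/L)}$. Changing one link changes $f$ by at most one, and the event $f\ge n$ is certified by $n$ links. For such functions, Talagrand's inequality [18, Theorem 7.7.1] states that

$$
\mathbb P(f\le n-x)\,\mathbb P(f\ge n)\le e^{-x^2/4n}.
$$

Take $n=r\mu\lesssim NL/\theta^2$ and $x=\delta N/\theta$. Then $x^2/n\gtrsim N/L\to\infty$, so whp $f\ge r\mu-\delta N/\theta$. All divisions have the same number of internal pairs. Hence (12) gives $\theta E_\gamma/N\ge L_*-2\delta-o(1)$ whp. This proves Theorem 1. ∎

## V. Properties of the Ground State

Call a node set $S$ *$\varepsilon$-typical* if it has the following two properties.

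1. Its size lies between $(1-\varepsilon)s$ and $(1+\varepsilon)s$.
2. Every $U\subseteq S$ satisfies $\big|m(U)-y\binom{|U|}2\big|\le\varepsilon(y-p)s^2$.

The second property says that the excess links are spread evenly over $S$.

**Theorem 2.** *Assume (2), and take either null model. For each $\varepsilon\in(0,1/2)$ there is $\xi'>0$ such that whp every configuration with $-\mathcal H_\gamma\ge(1-\xi')E_\gamma$ places all but $\varepsilon N$ nodes in $\varepsilon$-typical groups.*

*Proof.* By Lemma 1 and the remarks after it, we may use the constant model. We first show that, for small $\xi>0$, whp every nonempty set with $\theta c(S)\ge(1-\xi)L|S|$ is $\varepsilon$-typical. We bound the expected number of exceptions of each size $u$, using $\binom Nu\le(eN/u)^u$.

For $u\le(1-\varepsilon)s$ and $\xi\le\alpha/2$, Lemma 2 bounds this number by $e^{u-\alpha Lu/2}$.

For $u\ge(1+\varepsilon)s$, apply Markov's inequality to $e^{(1-h)\theta c(S)}$. By (9) and $\binom u2D\ge(1+\varepsilon/2)uL$, the number is at most

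$$
\exp\big\{uL\,[\xi-\varepsilon h/2+Ch^2+o(1)]\big\}.
$$

The bracket is negative if $h$ is a small multiple of $\varepsilon$ and $\xi<\varepsilon h/8$.

For the remaining sizes, fix $U\subseteq S$ and change the link probability in $S$ to $y$. The probability that $S$ has the stated cohesion while $U$ violates property 2 is at most $e^{-(1-\xi)Lu}$ times the probability of the violation under $y$. By Bernstein's inequality and (7), the latter is at most $2e^{-b\varepsilon^2Ls}$ for a constant $b>0$. There are at most $e^{uL(1+o(1))}$ pairs $(S,U)$, and $u\le2s$. So $\xi<b\varepsilon^2/4$ suffices.

In all three cases the sum over $u$ tends to zero.

Now put $\xi'=\varepsilon\xi/3$. Whp no nonempty set has $\theta c(S)\ge(1+\xi')L|S|$. Indeed, such a set would have size at least $s/2$ by the above, and (5) with $\binom Nu\le e^{u(L+2)}$ excludes it. If a nearly optimal configuration has $n$ nodes in atypical groups, Theorem 1 gives

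$$
(1-\xi'-o(1))LN\le(1+\xi')LN-\xi Ln .
$$

Hence $n\le\varepsilon N$. ∎

In particular, all but $o(N)$ nodes of a ground state lie in $(1+o(1))q$ communities of asymptotically equal size. The theorem does not control how the other $o(N)$ nodes are grouped.

## VI. Overlap and Hierarchy

Ref. [1] calls a network hierarchical if the communities at a larger resolution lie inside those at a smaller one. It relates overlap to the degeneracy of the minima. Both notions can now be evaluated for random graphs.

**Theorem 3.** *Assume (2), and fix a small $\varepsilon>0$.*

1. *Whp, any two $\varepsilon$-typical sets share either at most $C\varepsilon s$ or at least $(1-C\varepsilon)s$ nodes.*
2. *Let $\gamma'$ also satisfy (2), with $1+\kappa\le(\gamma'-1)/(\gamma-1)\le1/\kappa$. Its community size satisfies $s'\asymp s$. An $\varepsilon$-typical set for $\gamma$ and one for $\gamma'$ share at most $C\sqrt\varepsilon\,s$ nodes.*

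*Proof.* For part 1, let $|S\cap T|=as$. A subset $U$ of a typical set has $\theta c(U)=Ls\,[(|U|/s)^2+O(\varepsilon)]$. The set $X$ of pairs lying in $S$ or in $T$ therefore has $\theta c(X)\ge Ls(2-a^2-C\varepsilon)$.

The union $S\cup T$ has size $n=(2-a+O(\varepsilon))s$. So there are at most $(3eN/n)^n\le e^{Ls(2-a+C\varepsilon)}$ choices of $(S,T)$ with given values of $|S|$, $|T|$ and $|S\cap T|$. Apply (5) and sum over the $O(s^3)$ such values. Whp no typical pair has $a-a^2>3C\varepsilon$, which gives the claim.

For part 2, Eqs. (7) and (8) give $s'\asymp s$ and $y'-y\asymp y-p\asymp y'-p$, where $y'$ is the inner density at $\gamma'$. Apply property 2 at both resolutions to $U=S\cap T$. This gives $(y'-y)\binom{|U|}2\lesssim\varepsilon(y-p)s^2$, and hence $|U|\lesssim\sqrt\varepsilon\,s$. ∎

Combine this with Theorem 2, and take ground states at $\gamma$ and $\gamma'$. Choose a random node, and then a random member of its community at $\gamma'$. The probability that the two also share a community at $\gamma$ tends to zero. In this range of resolutions, nested communities are therefore evidence against the Erdős–Rényi model.

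## VII. Expectation Values for the Modularity

The maximum modularity at resolution $\gamma$ is

$$
Q_\gamma=\max_\sigma\sum_S\Big[\frac{m(S)}M-\gamma\Big(\frac{K_S}{2M}\Big)^2\Big]=\frac1M\Big(E^{\rm deg}_\gamma-\gamma\frac{\sum_ik_i^2}{4M}\Big).
$$

Insert (10) and Theorem 1, and use $D+\theta\gamma p=\theta y$. Under (2), whp

$$
Q_\gamma=\bar Q+o\Big(\frac1{\theta k}\Big),\qquad\bar Q=\frac{2\ln q-\theta y}{\theta k}. \tag{14}
$$

For fixed $t>0$, the same substitution gives

$$
\mathbb P\Big(Q_\gamma\ge\bar Q+\frac{2t}{\theta k}\Big)=e^{-(t+o(1))N}.
$$

The logarithm of the $p$-value of an excess $\Delta Q$ on this scale is thus $-\theta M\Delta Q$ to leading order.

*Sparse graphs.* Suppose $\gamma>1$ is fixed and $p\ln N\to0$. Then $\theta=\theta_0(1+O(p))$ and $D=p\,\theta_0(e^{\theta_0}-\gamma)(1+O(p))$, with $\theta_0$ as in (1). Solving $q\ln q=ND/2$ turns (14) into (1). The number of communities is

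$$
q\sim\frac{\theta_0(e^{\theta_0}-\gamma)}2\,\frac k{\ln k}.
$$

Denser graphs therefore split into more communities, in contrast to the behavior reported for $\gamma=1$ [1]. The constants are as follows.

| $\gamma$ | 1.5 | 2 | 3 | 5 |
|---|---|---|---|---|
| $\theta_0$ | 0.763 | 1.256 | 1.904 | 2.660 |
| $\lim\,kQ_\gamma/\ln k$ | 2.62 | 1.59 | 1.05 | 0.75 |
| $\lim\,q\ln k/k$ | 0.246 | 0.950 | 3.53 | 12.4 |

*Approach to $\gamma=1$.* If $\gamma\to1$ within (2), then $\theta\sim2(\gamma-1)/(1-p)$. Hence

$$
q\ln q\sim\frac{(\gamma-1)^2k}{1-p},\qquad Q_\gamma\sim\frac{(1-p)\ln q}{(\gamma-1)k}.
$$

This value of $\theta$ is what one gets by keeping only the mean and variance of the couplings, as Ref. [1] does at $\gamma=1$. In sparse graphs that approximation fails at leading order for every fixed $\gamma>1$, however large $k$ is, because $\theta_0<2(\gamma-1)$. At $\gamma=2$ it would give the prefactor $1$ instead of $1.59$.

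*Resolutions below one.* For $\gamma\le1$, the definition gives $1-\gamma\le Q_\gamma\le1-\gamma+Q_1$. Since $Q_1=O(k^{-1/2})$ whp [6], we have $Q_\gamma\sim1-\gamma$ whenever $(1-\gamma)\sqrt k\to\infty$. Together with (14), this fixes the asymptotic modularity on both sides of the critical window.

## VIII. Conclusion

We have determined the ground state of the community detection Hamiltonian on Erdős–Rényi graphs at bounded resolutions above the critical window, under condition (2). One number, the positive root $\theta$ of the cumulant function of the couplings, gives the energy, the size and density of the communities, and the significance of an excess in modularity. The constant and degree null models agree at this precision. For fixed $\gamma>1$ the modularity is of order $\ln k/k$, there are of order $k/\ln k$ communities, and communities at different resolutions do not nest.

The results are asymptotic in $(\gamma-1)^2k$, and we have not estimated the corrections for small degrees. The critical window itself, resolutions that grow with $N$, and graphs with broad degree distributions are not treated here.
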